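\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Av}{\mathbb{A}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\core}{core}
\DeclareMathOperator{\ocap}{ocap}
\DeclareMathOperator{\Osc}{Osc}

\begin{document}

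\title[Ergodic theorems for continuous capacities]{Ergodic theorems for continuous capacities:\\ a criterion and a counterexample}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Feng, Huang, Liu and Zhao proved Birkhoff's and Kingman's ergodic theorems for invariant upper probabilities, and identified the limit in the ergodic case through a unique skeleton probability. We determine exactly which continuous capacities obey these theorems. For an invariant continuous capacity on any measurable space, subadditive or not, Birkhoff's theorem holds if and only if every set of zero orbit capacity is null. We also prove the following.\\
$\bullet$ An ergodic continuous subadditive capacity either has the same null sets as an ergodic probability, or admits a set whose visit frequency oscillates between $0$ and $1$ almost surely. The first case occurs precisely when the capacity dominates a nonzero measure.\\
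$\bullet$ The second case does occur, even for an exchangeable and weakly mixing capacity on $\{0,1\}^{\Z}$. The construction uses Talagrand's solution of Maharam's problem.\\
$\bullet$ The same criterion yields the subadditive and multiplicative ergodic theorems, for unbounded functions and on spaces that need not be standard.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $T$ be a measurable transformation of a measurable space $(\Omega,\F)$, and write
\[
\Av_nf=\frac1n\sum_{i=0}^{n-1}f\circ T^i,\qquad \I=\{A\in\F:T^{-1}A=A\}.
\]
If $T$ preserves a probability, Birkhoff's theorem \cite{Birkhoff} says that $\Av_nf$ converges almost surely for each integrable $f$, and Kingman's theorem \cite{Kingman} extends this to subadditive sequences. Models with ambiguity replace the probability by a capacity, that is, a normalized monotone set function $\mu$. A statement then holds $\mu$-almost surely ($\mu$-a.s.) if it fails only within a set of capacity zero. This paper asks how much additivity the two ergodic theorems need.

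The known answers concern capacities that are envelopes of probabilities. Cerreia-Vioglio, Maccheroni and Marinacci \cite{CMM} proved the convergence of $\Av_nf$ for bounded $f$ under an invariant upper probability, which is a continuous capacity $V$ equal to the maximum of the probabilities it dominates. Feng, Wu and Zhao \cite{FWZ} called $V$ ergodic if $V(A)=0$ or $V(A^c)=0$ for each $A\in\I$, and showed that this is equivalent to all the limits being constant. Feng, Huang, Liu and Zhao \cite[Theorems 3.2 and 3.3]{FHLZ} identified the constants: $V$ is ergodic if and only if it dominates an ergodic probability $Q$, its invariant skeleton, such that
\begin{equation}\label{eq:intro}
\lim_{n\to\infty}\Av_nf=\int f\,dQ\quad V\text{-a.s., for every }f\in L^1(Q).
\end{equation}
They also proved Kingman's theorem for invariant upper probabilities on standard spaces, for sequences with $|f_n|\le Cn$ \cite[Theorem 7.1]{FHLZ}. Upper probabilities with finitely many ergodic components are treated in \cite{SS,FHLZ2}. Huang, Liu, Peng and Qu \cite{HLPQ} obtained Birkhoff's theorem for ergodic capacities induced by regular sublinear expectations. These may be discontinuous, but they are again suprema of probabilities. For laws of large numbers that compare the cluster points of the averages with Choquet means, see Zhang \cite{Zhang}.

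In the ergodic theorems above, one finds invariant probabilities below the capacity and applies the classical theory to them. A general capacity need not dominate any nonzero measure. Some hypothesis is necessary, since Birkhoff's theorem fails for invariant capacities on $\Z$ \cite[Section 6.2]{FHLZ}, but those capacities are discontinuous. We keep continuity along monotone sequences and drop the envelope assumption. The relevant quantity turns out to be the orbit capacity of Shub and Weiss \cite{SW},
\[
\ocap(A)=\lim_{n\to\infty}\sup_{\omega\in\Omega}\Av_n1_A(\omega),
\]
which depends on $T$ alone. We call $\mu$ \emph{positively recurrent} if $\mu(A)>0$ implies $\ocap(A)>0$.

\medskip
\noindent\textbf{The first main result (Theorems \ref{thm:criterion} and \ref{thm:kingman}).}
Let $\mu$ be an invariant continuous capacity on an arbitrary measurable space. Then $\Av_nf$ converges $\mu$-a.s. for every bounded measurable $f$ if and only if $\mu$ is positively recurrent. In that case Kingman's theorem holds as well. Otherwise there is $A\in\F$ such that
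\begin{equation}\label{eq:osc}
\liminf_{n\to\infty}\Av_n1_A=0\quad\text{and}\quad\limsup_{n\to\infty}\Av_n1_A=1
\end{equation}
on a set of positive capacity.
\medskip

No subadditivity is assumed here. The criterion is met by every invariant upper probability, and more generally by every invariant continuous capacity that vanishes on the null sets of some probability (\textbf{see Corollary \ref{cor:sufficient}}). It resembles the conditions of Dowker \cite{Dowker} and of Hajian and Kakutani \cite{HK} for a nonsingular transformation to have an equivalent invariant probability. However, it can hold when no equivalent probability exists (\textbf{see Example \ref{ex:reverse}}). For upper probabilities, it removes the boundedness and standardness assumptions from the subadditive and multiplicative ergodic theorems of \cite{FHLZ} (\textbf{see Corollary \ref{cor:upper} and Theorem \ref{thm:met}}).

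For subadditive capacities we find the exact range of validity of \eqref{eq:intro}.

\medskip
\noindent\textbf{The second main result (Theorem \ref{thm:dichotomy}).}
Let $\mu$ be an ergodic continuous subadditive capacity. Exactly one of the following holds.
\begin{enumerate}
\item $\mu$ dominates a nonzero measure. Then a unique ergodic probability $Q$ has the same null sets as $\mu$, and $\Av_nf\to\int f\,dQ$ $\mu$-a.s. for every $f\in L^1(Q)$.
\item $\mu$ dominates no nonzero measure. Then \eqref{eq:osc} holds $\mu$-a.s. for some $A\in\F$.
\end{enumerate}
\medskip

One might expect invariance, continuity and subadditivity together to force positive recurrence. They do not.

\medskip
\noindent\textbf{The third main result (Theorem \ref{thm:example}).}
There is a continuous subadditive capacity on $\{0,1\}^{\Z}$ that is invariant under all permutations of the coordinates, is ergodic and weakly mixing for the shift, obeys the Hewitt--Savage zero-one law, and satisfies
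\[
\liminf_{n\to\infty}\frac{x_0+\dots+x_{n-1}}n=0\quad\text{and}\quad\limsup_{n\to\infty}\frac{x_0+\dots+x_{n-1}}n=1\quad\text{almost surely}.
\]

Thus the theorems of \cite{CMM,FWZ,FHLZ}, including the strong law for stationary ergodic sequences, become false if ``upper probability'' is replaced by ``continuous subadditive capacity''. By Corollary \ref{cor:sufficient}, any such example is a continuous submeasure that is equivalent to no measure, and so answers Maharam's problem in the negative. We therefore start from Talagrand's solution of that problem \cite{Talagrand}, which we quote. We prove a zero-one law for his submeasure and then use it to build the process.

Section \ref{sec:prelim} collects definitions and classical tools. Section \ref{sec:birkhoff} proves the criterion and the dichotomy. Section \ref{sec:example} constructs the counterexample. Section \ref{sec:kingman} treats the subadditive and multiplicative ergodic theorems.

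\section{Preliminaries}\label{sec:prelim}

We write $\N=\{1,2,\dots\}$ and $\Z_+=\N\cup\{0\}$. A measurable space is \emph{standard} if it is isomorphic to a Borel subset of $[0,1]$. The space $(\Omega,\F)$ is arbitrary, and $T$ need not be invertible.

\subsection{Set functions}

A \emph{capacity} is a monotone map $\mu:\F\to[0,1]$ with $\mu(\emptyset)=0$ and $\mu(\Omega)=1$. It is
\begin{itemize}
\item \emph{continuous} if $\mu(A_n)\to\mu(A)$ whenever $A_n\uparrow A$ or $A_n\downarrow A$;
\item \emph{subadditive} if $\mu(A\cup B)\le\mu(A)+\mu(B)$ for all $A,B\in\F$;
\item \emph{uniformly exhaustive} if for each $\eps>0$ there is $n$ such that, among any $n$ disjoint measurable sets, one has capacity less than $\eps$.
\end{itemize}
A subadditive capacity is continuous as soon as $\mu(A_n)\to0$ for $A_n\downarrow\emptyset$, so for subadditive capacities our notion of continuity agrees with that of \cite{FHLZ}. A continuous subadditive capacity is countably subadditive.

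We say that $\mu$ \emph{dominates} a set function $m$ if $m\le\mu$ on $\F$. The \emph{core} of $\mu$ is the set of finitely additive probabilities that it dominates. A finitely additive measure dominated by a continuous capacity is countably additive. An \emph{upper probability} is a continuous capacity $V$ with $V(A)=\max_{P\in\core(V)}P(A)$ for all $A\in\F$. The Choquet integral of $f\ge0$ is $\int f\,d\mu=\int_0^\infty\mu(f>t)\,dt$.

\begin{lemma}\label{lem:epsdelta}
Suppose that a continuous capacity $\mu$ vanishes on the null sets of a probability $P$. Then
\begin{equation}\label{eq:ac}
\text{for each }\eps>0\text{ there is }\delta>0\text{ such that }P(A)<\delta\text{ implies }\mu(A)<\eps.
\end{equation}
\end{lemma}
\begin{proof}
Otherwise there are $\eps>0$ and sets $A_k$ with $P(A_k)<2^{-k}$ and $\mu(A_k)\ge\eps$. The set $\bigcap_n\bigcup_{k\ge n}A_k$ is $P$-null, and by continuity it has capacity at least $\eps$.
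\end{proof}

\begin{theorem}[Kalton--Roberts \cite{KR}]\label{thm:KR}
If $\mu$ is a uniformly exhaustive subadditive capacity, then \eqref{eq:ac} holds for some finitely additive probability $P$.
\end{theorem}

Choquet's capacitability theorem (\cite{Choquet}; see also \cite[Section 30]{Kechris}) concerns a monotone function $\gamma$ on all subsets of a compact metric space that is continuous along increasing sequences of sets and along decreasing sequences of compact sets. It states that $\gamma(B)=\sup\{\gamma(K):K\subset B\text{ compact}\}$ for every Borel set $B$. We use the following standard consequence.

\begin{lemma}\label{lem:choquet}
If $\rho$ is a continuous capacity on the Borel sets of a compact metric space, then $\rho(B)=\sup\{\rho(K):K\subset B\text{ compact}\}$ for every Borel set $B$.
\end{lemma}
\begin{proof}
Put $\gamma(E)=\inf\{\rho(B):B\supset E\text{ Borel}\}$. The infimum is attained, by intersecting a minimizing sequence. Let $E_n\uparrow E$, and choose Borel sets $B_n\supset E_n$ with $\rho(B_n)=\gamma(E_n)$. The sets $B_n'=\bigcap_{k\ge n}B_k$ increase and satisfy $E_n\subset B_n'\subset B_n$. Hence $\gamma(E)\le\rho(\bigcup_nB_n')=\lim_n\gamma(E_n)$. Since $\gamma=\rho$ on Borel sets, Choquet's theorem applies.
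\end{proof}

\subsection{Invariant probabilities and capacities}

Let $\M(T)$ and $\M^e(T)$ denote the sets of invariant and of ergodic probabilities. The symbol $\Av_n$ always refers to the transformation of the space on which the function is defined.

\begin{theorem}[Birkhoff \cite{Birkhoff}, Kingman \cite{Kingman}; see \cite[Chapter 1]{Krengel}]\label{thm:classical}
Let $S$ preserve a probability $R$, and let $\mathcal J$ be its invariant $\sigma$-algebra. All functions below are measurable with values in $[-\infty,\infty)$.
\begin{enumerate}
\item If $g^+\in L^1(R)$, then $\Av_ng\to\mathbb E_R(g\mid\mathcal J)$ $R$-a.s.
\item If $g_1^+\in L^1(R)$ and $g_{n+m}\le g_n+g_m\circ S^n$ $R$-a.s. for all $n,m$, then $g_n/n\to\inf_m\frac1m\mathbb E_R(g_m\mid\mathcal J)$ $R$-a.s.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem:restrict}
Let $S$ preserve a probability $R$, and let $G$ be a measurable set with $G\subset S^{-1}G$.
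\begin{enumerate}
\item The measure $R(\,\cdot\cap G)$ is $S$-invariant.
\item Let $g$ be a measurable function with values in $[0,\infty)$, and let $r\in\N$. The set $G_r=G\cap\{\liminf_n\Av_ng\le r\}$ satisfies $G_r\subset S^{-1}G_r$ and $\int_{G_r}g\,dR\le r$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Since $R(S^{-1}G\setminus G)=0$, we have $R(S^{-1}C\cap G)=R(S^{-1}(C\cap G))=R(C\cap G)$.

(ii) The inclusion follows from $(\Av_ng)\circ S\le\frac{n+1}n\Av_{n+1}g$. By (i), Birkhoff's theorem and bounded convergence,
\[
\int_{G_r}\min(g,k)\,dR=\int_{G_r}\lim_n\Av_n\min(g,k)\,dR\le r .
\]
Now let $k\to\infty$.
\end{proof}

A capacity $\mu$ is \emph{invariant} if $\mu(T^{-1}A)=\mu(A)$ for all $A\in\F$. As in \cite{FWZ}, an invariant capacity is \emph{ergodic} if every $A\in\I$ satisfies $\mu(A)\in\{0,1\}$ and $\min(\mu(A),\mu(A^c))=0$. For subadditive $\mu$ the second requirement implies the first. If $\mu$ is ergodic, continuous and subadditive, then $\mu|_{\I}$ is a $\{0,1\}$-valued probability, so each $\I$-measurable real function is $\mu$-a.s. constant. As in \cite{FHLZ}, an invariant capacity is \emph{weakly mixing} if every measurable $f:\Omega\to\mathbb C$ with $f\circ T=\theta f$ $\mu$-a.s., for some $\theta\in\mathbb C$, is $\mu$-a.s. constant.

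For $A\in\F$ put $A^\infty=\bigcap_n\bigcup_{k\ge n}T^{-k}A\in\I$. If $\mu$ is invariant and continuous, then
\begin{equation}\label{eq:limsup}
\mu(A^\infty)=\lim_{n\to\infty}\mu\Big(\bigcup_{k\ge n}T^{-k}A\Big)\ge\mu(A).
\end{equation}
For upper probabilities this observation appears in \cite[Section 2]{FHLZ}.

\subsection{Orbit capacity and positive recurrence}

For $A\in\F$, the integers $\max_\omega\sum_{i<n}1_A(T^i\omega)$ form a subadditive sequence. Therefore
\[
\ocap(A)=\lim_{n\to\infty}\max_{\omega\in\Omega}\Av_n1_A(\omega)=\inf_{n\in\N}\max_{\omega\in\Omega}\Av_n1_A(\omega).
\]

\begin{definition}
A capacity $\mu$ is \emph{positively recurrent} if $\mu(A)=0$ for every $A\in\F$ with $\ocap(A)=0$.
\end{definition}

\begin{definition}
A \emph{standard factor} $(X,S,\pi)$ consists of a standard measurable space $X$ and measurable maps $S:X\to X$ and $\pi:\Omega\to X$ with $\pi\circ T=S\circ\pi$. The map $\pi$ need not be onto. A measurable set $B\subset X$ is \emph{negligible} if $R(B)=0$ for every $R\in\M(S)$.
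\end{definition}

A measurable map $h$ from $\Omega$ to a standard space $E$ \emph{generates} the standard factor in which $X=E^{\Z_+}$, $S$ is the shift, and $\pi(\omega)=(h(T^i\omega))_{i\ge0}$.

\section{Birkhoff's ergodic theorem for continuous capacities}\label{sec:birkhoff}

For $A\in\F$, let $\Osc(A)\in\I$ be the set of points at which \eqref{eq:osc} holds.

\subsection{Birkhoff's ergodic theorem for invariant capacities}

All divergence in this paper comes from the following gliding hump argument.

\begin{lemma}\label{lem:hump}
Let $\mu$ be a continuous capacity, let $L_1\subset L_2\subset\cdots$ be measurable sets, and let $E\in\F$ have $\mu(E)>0$. Suppose that every $\omega\in E$ satisfies
\[
T^i\omega\in\bigcup_mL_m\ \text{ for all }i\ge0,\qquad \lim_{n\to\infty}\Av_n1_{L_m}(\omega)=0\ \text{ for all }m .
\]
Let $J\subset\N$ be infinite. Then there are a set $F\in\F$ with $\mu(F)>0$, integers $n_1<n_2<\cdots$ in $J$, and integers $m_1<m_2<\cdots$, such that $A=\bigcup_{j\text{ even}}(L_{m_{j+1}}\setminus L_{m_j})$ satisfies, at every point of $F$,
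\begin{equation}\label{eq:hump}
\Av_{n_j}1_A\ge1-1/j\ \text{ for even }j,\qquad \Av_{n_j}1_A\le1/j\ \text{ for odd }j.
\end{equation}
\end{lemma}
\begin{proof}
Fix $0<c<\mu(E)$, and put $F_1=E$, $m_1=1$ and $n_0=0$. Suppose that $m_j$, $n_{j-1}$ and $F_j\subset E$ have been chosen, with $\mu(F_j)>c$. The sets
\[
F_j\cap\{\Av_n1_{L_{m_j}}\le1/j\text{ for all }n\ge N\}
\]
increase to $F_j$ as $N\to\infty$. So there is $n_j\in J$ with $n_j>n_{j-1}$ such that $F_j'=F_j\cap\{\Av_{n_j}1_{L_{m_j}}\le1/j\}$ has capacity greater than $c$. The sets $F_j'\cap\bigcap_{i<n_j}T^{-i}L_m$ increase to $F_j'$ as $m\to\infty$. So there is $m_{j+1}>m_j$ such that
\[
F_{j+1}=F_j'\cap\bigcap_{0\le i<n_j}T^{-i}L_{m_{j+1}}
\]
has capacity greater than $c$. By continuity, $F=\bigcap_jF_j$ has $\mu(F)\ge c$. The sets $D_j=L_{m_{j+1}}\setminus L_{m_j}$ are disjoint, and $\Av_{n_j}1_{D_j}\ge1-1/j$ on $F$. This gives \eqref{eq:hump}.
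\end{proof}

\begin{theorem}\label{thm:criterion}
For an invariant continuous capacity $\mu$ on $(\Omega,\F)$, the following are equivalent:
\begin{enumerate}
\item $\mu$ is positively recurrent;
\item $\mu(\pi^{-1}B)=0$ for every standard factor $(X,S,\pi)$ and every negligible $B\subset X$;
\item $\Av_nf$ converges $\mu$-a.s. for every bounded measurable $f$;
\item there is an infinite $J\subset\N$ such that, for all $A\in\F$ and $\eps>0$,
\[
\mu(|\Av_n1_A-\Av_m1_A|>\eps)\to0\quad\text{as }n,m\to\infty\text{ in }J;
\]
\item $\mu(\Osc(A))=0$ for every $A\in\F$.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) $\Rightarrow$ (ii). \textbf{Step 1.} We reduce to the shift $\sigma$ on the compact space $X_0=[0,1]^{\Z_+}$.

Regard $X$ as a Borel subset of $[0,1]$, and put $\iota(x)=(S^ix)_{i\ge0}$. Then $\iota$ is a Borel isomorphism of $X$ onto the Borel set
\[
\iota(X)=\{u\in X_0:u_i\in X\text{ and }u_{i+1}=Su_i\text{ for all }i\},
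\]
and $\iota\circ S=\sigma\circ\iota$. Let $R\in\M(\sigma)$. By Lemma \ref{lem:restrict}(i), the restriction of $R$ to $\iota(X)$ is invariant. It therefore corresponds to a finite $S$-invariant measure on $X$, and so $R(\iota(B))=0$. Hence $B_0=\iota(B)$ is negligible in $X_0$. The map $\psi=\iota\circ\pi$ satisfies $\psi\circ T=\sigma\circ\psi$ and $\psi^{-1}B_0=\pi^{-1}B$.

\textbf{Step 2.} We show that $\ocap(\psi^{-1}K)=0$ for every compact $K\subset B_0$.

Let $c=\ocap(\psi^{-1}K)$. For each $n$ there is $\omega_n\in\Omega$ such that the probability
\[
R_n=\frac1n\sum_{i=0}^{n-1}\delta_{\sigma^i\psi(\omega_n)}
\]
satisfies $R_n(K)\ge c$. A subsequence of $(R_n)$ converges weakly to a probability $R$, which is invariant because $\sigma$ is continuous. As $K$ is closed, $c\le R(K)\le R(B_0)=0$.

\textbf{Step 3.} The set function $\rho=\mu\circ\psi^{-1}$ is a continuous capacity on $X_0$. By (i) and Step 2 it vanishes on all compact subsets of $B_0$. Lemma \ref{lem:choquet} gives $\mu(\pi^{-1}B)=\rho(B_0)=0$.

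(ii) $\Rightarrow$ (iii). Let $|f|\le C$, and take the factor $[-C,C]^{\Z_+}$ generated by $f$. By Birkhoff's theorem, the set of sequences whose Ces\`aro means diverge is negligible.

(iii) $\Rightarrow$ (iv). The sets $\bigcup_{n,m\ge N}\{|\Av_n1_A-\Av_m1_A|>\eps\}$ decrease, as $N\to\infty$, to a set on which $\Av_n1_A$ diverges. Their capacities thus tend to $0$, and we may take $J=\N$.

(iii) $\Rightarrow$ (v). The averages of $1_A$ diverge on $\Osc(A)$.

(iv) $\Rightarrow$ (i) and (v) $\Rightarrow$ (i). Suppose that $K\in\F$ has $\mu(K)>0$ and $\ocap(K)=0$. Put $L_m=\bigcup_{0\le i<m}T^{-i}K$ and $E=K^\infty$. By \eqref{eq:limsup}, $\mu(E)>0$. The orbit of each point of $E$ stays in $\bigcup_mL_m$, and
\[
\max_\omega\Av_n1_{L_m}(\omega)\le m\max_\omega\Av_n1_K(\omega)\to0\quad\text{as }n\to\infty .
\]
Given any infinite $J$, take $A$, $F$ and $(n_j)$ from Lemma \ref{lem:hump}. Then $F\subset\Osc(A)$, so (v) fails. Also $|\Av_{n_{j+1}}1_A-\Av_{n_j}1_A|>1/2$ on $F$ for all $j\ge4$, so (iv) fails.
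\end{proof}

\begin{cor}\label{cor:sufficient}
An invariant continuous capacity $\mu$ is positively recurrent in each of the following cases:
\begin{enumerate}
\item $\mu$ vanishes on the null sets of some probability, which need not be invariant;
\item $\mu$ is subadditive and uniformly exhaustive;
\item $\mu$ is an upper probability.
\end{enumerate}
\end{cor}
\begin{proof}
In cases (i) and (ii), Lemma \ref{lem:epsdelta} or Theorem \ref{thm:KR} gives a finitely additive probability $P$ satisfying \eqref{eq:ac}. Let $\mu(A)=\eps>0$, and take the corresponding $\delta$. By invariance of $\mu$, we have $P(T^{-i}A)\ge\delta$ for all $i$. Hence $\max_\omega\Av_n1_A(\omega)\ge\int\Av_n1_A\,dP\ge\delta$ for all $n$, and $\ocap(A)\ge\delta$.

Case (iii) is well known to be a special case of (i), and we recall the argument. Continuity forces $\mu(A_n)\to0$ for disjoint sets $A_n$, so each disjoint family of non-null sets is countable. Call $E\in\F$ good if $\mu(E)>0$ and there is a probability $P_E$ such that every $P_E$-null measurable subset of $E$ is $\mu$-null. Every non-null set $C$ contains a good set. Indeed, choose $P\in\core(\mu)$ with $P(C)>0$, and remove from $C$ a maximal disjoint family of subsets that are $P$-null but not $\mu$-null. What remains is good, with $P_E=P$. It follows that a maximal disjoint family $(E_j)$ of good sets covers $\Omega$ up to a null set. Any convex combination of the $P_{E_j}$ with positive weights now satisfies (i).
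\end{proof}

\subsection{Birkhoff's ergodic theorem for ergodic capacities}

A single dominated measure, however small, is enough to produce a skeleton. The use of a Banach limit for this purpose follows \cite{CMM}.

\begin{lemma}\label{lem:skeleton}
Let $\mu$ be an ergodic continuous capacity that dominates a nonzero finitely additive measure $m$. Then there is $Q\in\M^e(T)$ with the same null sets as $\mu$ and with $m(\Omega)Q\le\mu$.
\end{lemma}
\begin{proof}
Fix a Banach limit $\operatorname{LIM}$, and put $Q(A)=\operatorname{LIM}_n m(T^{-n}A)/m(\Omega)$. This is an invariant finitely additive probability with $m(\Omega)Q\le\mu$. Hence it is countably additive and vanishes on $\mu$-null sets. For $A\in\I$, either $\mu(A)=0$ and $Q(A)=0$, or $\mu(A^c)=0$ and $Q(A)=1$. So $Q$ is ergodic, and $Q$-null invariant sets are $\mu$-null. If $A\in\F$ has $Q(A)=0$, then $Q(A^\infty)=0$, and \eqref{eq:limsup} gives $\mu(A)\le\mu(A^\infty)=0$.
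\end{proof}

\begin{theorem}\label{thm:dichotomy}
For an invariant continuous subadditive capacity $\mu$, the following are equivalent:
\begin{enumerate}
\item there is a probability $Q$ such that $\Av_nf\to\int f\,dQ$ $\mu$-a.s. for every $f\in L^1(Q)$;
\item $\mu$ is ergodic and positively recurrent;
\item $\mu$ has the same null sets as some $Q\in\M^e(T)$;
\item $\mu$ is ergodic and dominates a nonzero finitely additive measure;
\item $\mu$ is ergodic and uniformly exhaustive.
\end{enumerate}
When these hold, the probabilities in \textup{(i)} and \textup{(iii)} are unique and equal. This $Q$ is the only invariant probability that agrees with $\mu$ on $\I$, and it belongs to $\core(\mu)$ whenever the core is nonempty.

If $\mu$ is ergodic and these statements fail, then $\mu(\Osc(A)^c)=0$ for some $A\in\F$.
\end{theorem}
\begin{proof}
(i) $\Rightarrow$ (ii). For $A\in\I$ we get $1_A=Q(A)$ $\mu$-a.s., so $A$ or $A^c$ is null. Positive recurrence follows from Theorem \ref{thm:criterion}.

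(ii) $\Rightarrow$ (iii). Let $A\in\F$. By Theorem \ref{thm:criterion} and ergodicity, $\Av_n1_A$ converges $\mu$-a.s. to a constant, which we call $Q(A)$. Then $Q$ is an invariant finitely additive probability, and $Q=\mu$ on $\I$.

To prove countable additivity, it suffices to show that $\sum_kQ(A_k)=1$ for every measurable partition $(A_k)_{k\in\N}$ of $\Omega$. Take the factor $\N^{\Z_+}$ generated by the function equal to $k$ on $A_k$. Let $C$ be the set of sequences in which every symbol has a limiting frequency and these frequencies sum to $1$. Under a shift-invariant probability, the frequency of $k$ is almost surely the conditional probability of $\{x_0=k\}$ given the invariant $\sigma$-algebra. So $C^c$ is negligible. By Theorem \ref{thm:criterion}(ii), $\pi(\omega)\in C$ for $\mu$-a.e. $\omega$. By countable subadditivity there is such an $\omega$ with $\Av_n1_{A_k}(\omega)\to Q(A_k)$ for all $k$. Hence $\sum_kQ(A_k)=1$, and $Q\in\M^e(T)$.

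If $\mu(A)=0$, then $\bigcup_{i\ge0}T^{-i}A$ is $\mu$-null, so $Q(A)=0$. If $Q(A)=0$, then \eqref{eq:limsup} gives $\mu(A)\le\mu(A^\infty)=Q(A^\infty)=0$.

(iii) $\Rightarrow$ (i). Apply Birkhoff's theorem to $Q$.

(iii) $\Rightarrow$ (iv). Ergodicity is clear. We use a standard exhaustion argument (compare \cite{Christensen}). Take a maximal disjoint family of sets $B\in\F$ with $\mu(B)<Q(B)/2$. Each has positive $Q$-measure, so the family is countable, and its union $U$ has $\mu(U)\le1/2$. Then $\mu(U^c)\ge1/2$, whence $Q(U^c)>0$. By maximality, $\frac12Q(A\setminus U)\le\mu(A\setminus U)\le\mu(A)$ for all $A\in\F$.

(iv) $\Rightarrow$ (iii). This is Lemma \ref{lem:skeleton}.

(iii) $\Rightarrow$ (v). Among $n$ disjoint sets, one has $Q$-measure at most $1/n$. Apply Lemma \ref{lem:epsdelta}.

(v) $\Rightarrow$ (ii). This is Corollary \ref{cor:sufficient}(ii).

A probability satisfying (iii) also satisfies (i), and (i) applied to indicators determines $Q$. Suppose that $R\in\M(T)$ agrees with $\mu$ on $\I$. Then the invariant set $\{\Av_n1_A\to Q(A)\}$ has full $R$-measure, and integrating gives $R(A)=Q(A)$. The assertion about the core follows from Lemma \ref{lem:skeleton} with $m(\Omega)=1$.

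Finally, let $\mu$ be ergodic but not positively recurrent. Theorem \ref{thm:criterion} gives a set $A$ with $\mu(\Osc(A))>0$. Since $\Osc(A)\in\I$, its complement is null.
\end{proof}

An upper probability has nonempty core, so Theorem \ref{thm:dichotomy} contains \cite[Theorems 3.2 and 3.3]{FHLZ}. It also applies to simple capacities whose core is empty.

\begin{example}
Let $Q$ be a nonatomic ergodic probability. Let $h(t)$ equal $2t$ on $[0,\frac14]$, $\frac12$ on $[\frac14,\frac34]$, and $2t-1$ on $[\frac34,1]$. For $s+t\le1$ we have $h(s+t)\le h(s)+h(t)$. This is clear if $s,t\ge\frac14$, and otherwise it follows because $h$ is $2$-Lipschitz. So $\mu=h\circ Q$ is an invariant continuous subadditive capacity satisfying (iii). A set with $Q(A)=\frac34$ has $\mu(A)=\frac12$. Hence $Q\notin\core(\mu)$, and the theorem shows that $\core(\mu)=\emptyset$.
\end{example}

\section{A weakly mixing capacity without the law of large numbers}\label{sec:example}

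\subsection{Talagrand's submeasure}

Let $Y=\prod_{n\ge1}\Z/2^n\Z$, a compact abelian group with Haar probability $\lambda$. Let $\mathcal B_n$ be the algebra of sets determined by the first $n$ coordinates, and let $\mathcal B=\bigcup_n\mathcal B_n$ be the algebra of clopen sets. A \emph{submeasure} is a finite, monotone, subadditive set function that vanishes at $\emptyset$. It is \emph{exhaustive} if it tends to $0$ along every disjoint sequence.

We recall the construction of \cite[Sections 3 and 4]{Talagrand}, which builds on work of Roberts and of Farah \cite{Farah}. For an atom $a$ of $\mathcal B_m$, let $\pi_a:Y\to a$ replace the first $m$ coordinates of a point by those of $a$. Given a submeasure $\varphi$ on $\mathcal B$ and $m<n$, a set $X\in\mathcal B$ is \emph{$(m,n,\varphi)$-thin} if every atom $a$ of $\mathcal B_m$ contains a set $H\in\mathcal B_n$ with
\[
H\cap X=\emptyset\quad\text{and}\quad\varphi(\pi_a^{-1}H)\ge1 .
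\]
For finite $I\subset\N$, the set $X$ is \emph{$(I,\varphi)$-thin} if it is $(m,n,\varphi)$-thin for all consecutive elements $m<n$ of $I$. A class $\mathcal C$ of pairs $(X,w)\in\mathcal B\times(0,\infty)$ defines
\[
\varphi_{\mathcal C}(B)=\inf\Big\{\sum_{i=1}^rw_i:\ (X_i,w_i)\in\mathcal C,\ B\subset\bigcup_{i=1}^rX_i\Big\}.
\]
Put $\alpha(k)=(k+5)^{-3}$, and let $N(k)$ and $M(k)$ be sequences of integers greater than $1$. Let $\mathcal D$ consist of the pairs
\[
\Big(\{y:y_n\ne\tau_n\text{ for all }n\in I\},\ 2^{-k}\big(N(k)/|I|\big)^{\alpha(k)}\Big),\qquad k\in\N,\ \tau\in Y,\ 1\le|I|\le N(k).
\]
For $1\le k\le p$, define classes $\mathcal C_{k,p}$ and submeasures $\varphi_{k,p}=\varphi_{\mathcal C_{k,p}}$ by downward induction on $k$. Start with $\mathcal C_{p,p}=\mathcal D$, and put
\[
\mathcal C_{k,p}=\mathcal C_{k+1,p}\cup\Big\{\Big(X,\ 2^{-k}\big(M(k)/|I|\big)^{\alpha(k)}\Big):\ X\text{ is }(I,\varphi_{k+1,p})\text{-thin},\ 1\le|I|\le M(k)\Big\}.
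\]
Note that $\varphi_{1,p}\le\varphi_{k,p}\le\varphi_{\mathcal D}$. Fix a nonprincipal ultrafilter $\mathcal U$ on $\N$.

\begin{theorem}[Talagrand {\cite[Sections 4--6]{Talagrand}}]\label{thm:talagrand}
The sequences $N(k)$ and $M(k)$ can be chosen so that $\varphi_{1,p}(Y)\ge8$ for all $p$, and the submeasure $\nu_0=\lim_{p\to\mathcal U}\varphi_{1,p}$ is exhaustive on $\mathcal B$.
\end{theorem}

\begin{rem}
The lower bound is the main estimate of \cite[Section 5]{Talagrand}. Talagrand takes the limit along $\mathcal U$ of the classes of weighted sets, and proves that the resulting submeasure is exhaustive. That submeasure dominates $\nu_0$, because a finite cover from the limiting class is a cover from $\mathcal C_{1,p}$ for $\mathcal U$-most $p$. So $\nu_0$ is exhaustive too. Another account is given in \cite[\S394]{Fremlin}. The arguments below are unaffected if the inequality in the definition of thinness is taken to be strict.
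\end{rem}

Let $\Gamma_m$ be the finite group of elements of $Y$ whose coordinates vanish beyond the $m$-th, and let $\Gamma=\bigcup_m\Gamma_m$. The extension to Borel sets and properties (i)--(iii) below are known (see \cite{Talagrand,Fremlin}), and we include the short proofs. The additional fact we need is the zero-one law (iv). Its proof produces thin sets in the manner of Farah's exhaustivity argument, as presented in \cite[Section 3]{Talagrand}.

\begin{prop}\label{prop:nu}
There is a continuous subadditive capacity $\nu$ on the Borel sets of $Y$ such that:
\begin{enumerate}
\item $\inf_{C\in\mathcal B}\nu(B\triangle C)=0$ for every Borel set $B$;
\item $\nu(B+y)=\nu(B)$ for every Borel set $B$ and every $y\in Y$;
\item there are closed sets $Z_1\subset Z_2\subset\cdots$ with $\lambda(Z_m)=0$ and $\nu(Y\setminus\bigcup_mZ_m)=0$;
\item if $B$ is Borel and $\nu(B\triangle(B+\gamma))=0$ for all $\gamma\in\Gamma$, then $\nu(B)=0$ or $\nu(B^c)=0$.
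\end{enumerate}
\end{prop}
\begin{proof}
For $E\subset Y$ put
\[
\nu^*(E)=\inf\Big\{\sum_{i=1}^\infty\nu_0(C_i):\ C_i\in\mathcal B,\ E\subset\bigcup_iC_i\Big\}.
\]
This function is monotone and countably subadditive. By compactness it equals $\nu_0$ on $\mathcal B$. We let $\nu$ be the restriction of $\nu^*/\nu^*(Y)$ to the Borel sets, and argue with $\nu^*$.

\textbf{Step 1.} Continuity and (i).

Let $\mathcal A$ be the algebra of sets $E$ with $\inf_{C\in\mathcal B}\nu^*(E\triangle C)=0$. We first check that $\nu^*$ is exhaustive on $\mathcal A$. Let $E_n\in\mathcal A$ be disjoint, and choose $C_n\in\mathcal B$ with $\nu^*(E_n\triangle C_n)<\eps2^{-n}$. The clopen sets $C_n'=C_n\setminus\bigcup_{j<n}C_j$ are disjoint, and $E_n\setminus C_n'\subset\bigcup_{j\le n}(E_j\triangle C_j)$. Hence $\limsup_n\nu^*(E_n)\le\eps$.

Now let $E_n\in\mathcal A$ increase to $E$. Exhaustivity gives $\sup_{k>n}\nu^*(E_k\setminus E_n)\to0$. Choose $n_1<n_2<\cdots$ with $\nu^*(E_{n_{i+1}}\setminus E_{n_i})\le2^{-i}$. Then $\nu^*(E\setminus E_{n_i})\le2^{1-i}$. Thus $E\in\mathcal A$ and $\nu^*(E\setminus E_n)\to0$. So $\mathcal A$ is a $\sigma$-algebra, and it contains the Borel sets. Taking complements shows that $\nu^*(E_n)\to0$ whenever $E_n\downarrow\emptyset$ in $\mathcal A$, which gives continuity.

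\textbf{Step 2.} Proof of (ii).

The class $\mathcal D$ is translation invariant. We have $\pi_{a+y}^{-1}(H+y)=\pi_a^{-1}(H)+y$. So if $\varphi$ is translation invariant, then translates of $(I,\varphi)$-thin sets are $(I,\varphi)$-thin. By downward induction every $\varphi_{k,p}$ is translation invariant, and hence so are $\nu_0$ and $\nu^*$.

\textbf{Step 3.} Proof of (iii).

Let $X_k=\{y:y_n\ne0\text{ for }k<n\le k+N(k)\}$. Then $(X_k,2^{-k})\in\mathcal D$, so $\nu^*(X_k)\le2^{-k}$. On the other hand, $\lambda(X_k^c)\le\sum_{n>k}2^{-n}=2^{-k}$. The closed sets $Z_m=\bigcap_{k\ge m}X_k^c$ therefore satisfy $\lambda(Z_m)=0$ and $\nu^*(Z_m^c)\le2^{1-m}$.

\textbf{Step 4.} Proof of (iv).

As $\Gamma$ is countable, replacing $B$ by $B+\Gamma$ changes it by a null set. So we may assume that $B+\gamma=B$ for all $\gamma\in\Gamma$. Since $\nu^*(Y)\ge8$, after passing to the complement if necessary we have $\nu^*(B)\ge4$. We show that $\nu^*(B^c)=0$.

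For every $m$ and $\delta>0$ there is a clopen set $C$ that does not depend on the first $m$ coordinates and has $\nu^*(B\triangle C)<\delta$. Indeed, take $C'\in\mathcal B$ with $\nu^*(B\triangle C')<\delta/|\Gamma_m|$, and put $C=C'+\Gamma_m$. Then $B\triangle C\subset(B\triangle C')+\Gamma_m$, and (ii) gives the bound.

Fix $k\in\N$ and $0<\delta<1$. Using this approximation repeatedly, choose integers $1=m_1<m_2<\dots<m_{M(k)}$ and sets $C_j\in\mathcal B_{m_{j+1}}$, for $1\le j<M(k)$, such that $C_j$ does not depend on the first $m_j$ coordinates and $\nu^*(B\triangle C_j)<\delta$. Then $\nu_0(C_j)\ge3$. So for $\mathcal U$-most $p$ we have $p>k$ and
\[
\varphi_{k+1,p}(C_j)\ge\varphi_{1,p}(C_j)>2\quad\text{for all }1\le j<M(k).
\]
Put $X=Y\setminus\bigcup_jC_j$ and $I=\{m_1,\dots,m_{M(k)}\}$. If $a$ is an atom of $\mathcal B_{m_j}$, then $H=a\cap C_j$ lies in $\mathcal B_{m_{j+1}}$, is disjoint from $X$, and satisfies $\pi_a^{-1}H=C_j$. Hence, for $\mathcal U$-most $p$, the set $X$ is $(I,\varphi_{k+1,p})$-thin and $(X,2^{-k})\in\mathcal C_{k,p}\subset\mathcal C_{1,p}$. It follows that $\nu_0(X)\le2^{-k}$, and
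\[
\nu^*(B^c)\le\nu_0(X)+\sum_j\nu^*(C_j\setminus B)\le2^{-k}+M(k)\delta .
\]
Let $\delta\to0$ and then $k\to\infty$.
\end{proof}

\subsection{Construction of the process}

We take an independent Haar distributed sequence in $Y$ and translate all of its terms by one element $y$, which is governed by $\nu$. For each fixed $y$ the translated sequence is again independent and Haar distributed. The law of large numbers can nevertheless fail, because Fubini's theorem does not hold for $\nu$.

\begin{theorem}\label{thm:example}
There is a continuous subadditive capacity $\kappa$ on the Borel sets of $\{0,1\}^{\Z}$ such that:
\begin{enumerate}
\item $\kappa$ is invariant under every permutation of the coordinates, in particular under the shift;
\item $\kappa$ is ergodic and weakly mixing for the shift;
\item if a Borel set $W$ is invariant under all finitely supported permutations of the coordinates, then $\kappa(W)=0$ or $\kappa(W^c)=0$;
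\item for $\kappa$-a.e. $x$,
\[
\liminf_{n\to\infty}\frac1n\sum_{i=0}^{n-1}x_i=0\quad\text{and}\quad\limsup_{n\to\infty}\frac1n\sum_{i=0}^{n-1}x_i=1 .
\]
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\Omega=Y^{\Z}$, with its Borel $\sigma$-algebra, the shift $T$, and the probability $P=\lambda^{\Z}$. For $z\in\Omega$ and $y\in Y$, write $z\oplus y=(z_n+y)_{n\in\Z}$. Let $\nu$ be given by Proposition \ref{prop:nu}.

\textbf{Step 1.} We define a capacity $\mu$ on $\Omega$.

Let $L^0$ be the space of Borel functions $Y\to\mathbb C$ modulo $\nu$-null sets, with the metric
\[
d(g,g')=\inf\{\eps>0:\nu(|g-g'|>\eps)\le\eps\}.
\]
By continuity of $\nu$, pointwise convergence implies convergence in $d$. So simple functions are dense, and Proposition \ref{prop:nu}(i) shows that $L^0$ is separable. For a Borel function $f:\Omega\to\mathbb C$, define
\[
\widehat f:\Omega\to L^0,\qquad \widehat f(z)(y)=f(z\oplus y).
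\]
If $f$ is continuous, then so is $\widehat f$, by uniform continuity. The class of $f$ for which $\widehat f$ is Borel is closed under pointwise limits of sequences. It therefore contains all Borel functions. Since $d(1_B,0)=\nu(B)$, we may define
\begin{equation}\label{eq:mu}
\mu(W)=\int_\Omega\nu(\{y\in Y:z\oplus y\in W\})\,dP(z)
\end{equation}
for Borel $W\subset\Omega$. This is a subadditive capacity, and it is continuous by bounded convergence. A permutation of the coordinates preserves $P$ and commutes with $z\mapsto z\oplus y$. Hence it preserves $\mu$.

\textbf{Step 2.} If $\widehat f$ is $P$-a.s. constant, then $f$ is $\mu$-a.s. constant.

Suppose that $\widehat f=g$ $P$-a.s., and let $\gamma\in\Gamma$. The map $z\mapsto z\oplus\gamma$ preserves $P$, and $\widehat f(z\oplus\gamma)=\widehat f(z)(\cdot+\gamma)$. Translation is well defined on $L^0$ by Proposition \ref{prop:nu}(ii), so $g(\cdot+\gamma)=g$ $\nu$-a.s. By Proposition \ref{prop:nu}(iv), for each Borel set $D\subset\mathbb C$ either $g^{-1}D$ or its complement is null. Thus $\nu\circ g^{-1}$ is a $\{0,1\}$-valued probability on $\mathbb C$, and $g$ equals a constant $c$ $\nu$-a.s. By \eqref{eq:mu}, $\mu(f\ne c)=0$.

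\textbf{Step 3.} The capacity $\mu$ has properties (ii) and (iii).

If $W$ is invariant under finitely supported permutations, then so is $\widehat{1_W}$. By the Hewitt--Savage law for $P$ and the separability of $L^0$, this map is $P$-a.s. constant. Step 2 gives (iii).

Next let $f\circ T=\theta f$ $\mu$-a.s. By invariance, $\mu(|f|>t)=\mu(|\theta f|>t)$ for all $t>0$. If $\theta=0$, then $f=0$ $\mu$-a.s. If $0<|\theta|\ne1$, then $\mu(|f|>t)=\mu(|f|>t|\theta|^k)$ for all $k\in\Z$, and continuity again gives $f=0$ $\mu$-a.s.

So assume that $|\theta|=1$. By \eqref{eq:mu}, $\widehat f(Tz)=\theta\widehat f(z)$ for $P$-a.e. $z$. Multiplication by $\theta$ is an isometry of $L^0$. Hence $d(\widehat f(z),\widehat f(z'))$ is almost surely invariant under the ergodic transformation $T\times T$ of $(\Omega^2,P\times P)$, and it is almost surely constant. By separability, for every $\eps>0$ some ball of radius $\eps$ has positive measure under $P\circ\widehat f^{-1}$. So the constant is $0$, and $\widehat f$ is $P$-a.s. constant. By Step 2, $\mu$ is weakly mixing. Taking $f=1_W$ with $W\in\I$ shows that it is ergodic.

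\textbf{Step 4.} There is a Borel set $A_0\subset Y$ such that $A=\{\omega:\omega_0\in A_0\}$ has $\mu(\Osc(A)^c)=0$.

Take $Z_m$ from Proposition \ref{prop:nu}(iii), and put $Z=\bigcup_mZ_m$ and $L_m=\{\omega:\omega_0\in Z_m\}$. Call $\omega$ equidistributed if $\frac1n\sum_{i=0}^{n-1}\delta_{\omega_i}\to\lambda$ weakly. Let $E$ be the Borel set of equidistributed $\omega$ with $\omega_i\in Z$ for all $i\ge0$.

For $P$-a.e. $z$, the sequence $z$ is equidistributed, and then so is $z\oplus y$ for \emph{every} $y\in Y$. For such $z$,
\[
\{y:z\oplus y\notin E\}=\bigcup_{i\ge0}(Z^c-z_i),
\]
which is $\nu$-null. Therefore $\mu(E^c)=0$ and $\mu(E)=1$. The orbit of each $\omega\in E$ stays in $\bigcup_mL_m$. Since $Z_m$ is closed, we also have
\[
\limsup_{n\to\infty}\Av_n1_{L_m}(\omega)\le\lambda(Z_m)=0 .
\]
Lemma \ref{lem:hump} now gives a set $A$, depending on $\omega_0$ only, with $\mu(\Osc(A))>0$. By ergodicity, $\mu(\Osc(A)^c)=0$.

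\textbf{Step 5.} Put $\xi(\omega)=(1_{A_0}(\omega_n))_{n\in\Z}$ and $\kappa=\mu\circ\xi^{-1}$. This is a continuous subadditive capacity on $\{0,1\}^{\Z}$. The map $\xi$ commutes with all permutations of the coordinates, so (i)--(iii) pass from $\mu$ to $\kappa$. Step 4 gives (iv).
\end{proof}

\begin{rem}
The set in (iv) is shift invariant, and it is null for every invariant probability. So no invariant probability agrees with $\kappa$ on the invariant sets, and $\kappa$ has no skeleton, inside or outside its core.
\end{rem}

Integrating in the opposite order restores the ergodic theorem. This shows that positive recurrence is strictly weaker than the condition in Corollary \ref{cor:sufficient}(i).

\begin{example}\label{ex:reverse}
On $Y^{\Z}\times Y$, with the transformation $T\times\mathrm{id}$, consider the Choquet integral
\[
\mu'(W)=\int P(W^y)\,d\nu(y),\qquad W^y=\{z:(z,y)\in W\}.
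\]
This is an invariant continuous capacity. It is positively recurrent, because
\[
\mu'(W)\le\sup_yP(W^y)\le\ocap(W).
\]
Suppose that $\mu'$ vanished on the null sets of some probability. Then $\nu$ would vanish on the null sets of its second marginal $R$. Choose $m$ with $\nu(Z_m)>0$. By Lemma \ref{lem:epsdelta} and translation invariance, $\inf_yR(Z_m+y)>0$. This is impossible, since $\int R(Z_m+y)\,d\lambda(y)=\lambda(Z_m)=0$.
\end{example}

\section{Subadditive ergodic theorem for continuous capacities}\label{sec:kingman}

\subsection{Kingman's theorem under positive recurrence}

If $\mu$ is not subadditive, a union of two null sets need not be null. We therefore state the theorem with a single exceptional set, and express both hypotheses along individual orbits.

\begin{theorem}\label{thm:kingman}
Let $\mu$ be a positively recurrent invariant continuous capacity, and let $f_n:\Omega\to[-\infty,\infty)$, $n\in\N$, be measurable. Let $G$ be the set of $\omega$ such that
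\begin{enumerate}
\item $\liminf_n\Av_nf_1^+(\omega)<\infty$;
\item $f_{n+m}(T^k\omega)\le f_n(T^k\omega)+f_m(T^{k+n}\omega)$ for all $n,m\in\N$ and $k\in\Z_+$.
\end{enumerate}
Then, for all $\omega\in G$ outside a set of capacity zero,
\begin{equation}\label{eq:kingman}
\lim_{n\to\infty}\frac{f_n(\omega)}n=\inf_{m\in\N}\frac1m\limsup_{n\to\infty}\Av_nf_m(\omega).
\end{equation}
Conversely, an invariant continuous capacity for which this holds for all sequences $(f_n)$ is positively recurrent.
\end{theorem}
\begin{proof}
Let $(X,S,\pi)$ be the standard factor generated by $h=(f_n)_{n\in\N}:\Omega\to[-\infty,\infty)^{\N}$. There are coordinate functions $g_n$ on $X$ with $f_n=g_n\circ\pi$. Define $G'\subset X$ by (i) and (ii), with $g_n$ and $S$ in place of $f_n$ and $T$. Let $B$ be the Borel set of points of $G'$ at which the analogue of \eqref{eq:kingman} fails. The exceptional set in the theorem is $\pi^{-1}B$. By Theorem \ref{thm:criterion}, it suffices to show that $B$ is negligible.

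Let $R\in\M(S)$. We have $G'\subset S^{-1}G'$, and $G'$ is the union of the sets
\[
G_r'=G'\cap\{\liminf_n\Av_ng_1^+\le r\},\qquad r\in\N .
\]
Suppose that $R(G_r')>0$. By Lemma \ref{lem:restrict}, the probability $R(\,\cdot\mid G_r')$ is invariant and integrates $g_1^+$. Under it, $(g_n)$ is almost surely subadditive, so each $g_m^+$ is integrable too. The two parts of Theorem \ref{thm:classical} now give $R(B\cap G_r')=0$. Hence $R(B)=0$.

For the converse, take $f_n=n\Av_nf$ with $f$ bounded. Then $G=\Omega$, and Theorem \ref{thm:criterion} applies.
\end{proof}

\begin{cor}\label{cor:upper}
Let $\mu$ be an invariant continuous subadditive capacity on an arbitrary measurable space. Let $f_n:\Omega\to[-\infty,\infty)$ be measurable, with $f_{n+m}\le f_n+f_m\circ T^n$ $\mu$-a.s. for all $n,m$.
\begin{enumerate}
\item If $\mu$ is an upper probability and $\int f_1^+\,d\mu<\infty$, then \eqref{eq:kingman} holds $\mu$-a.s.
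\item If $\mu$ satisfies the conditions of Theorem \ref{thm:dichotomy} and $f_1^+\in L^1(Q)$, then $f_n/n\to\inf_m\frac1m\int f_m\,dQ$ $\mu$-a.s.
\end{enumerate}
\end{cor}
\begin{proof}
(i) By Corollary \ref{cor:sufficient} and Theorem \ref{thm:kingman}, it suffices to show that $\mu(G^c)=0$. The second condition defining $G$ holds $\mu$-a.s. by invariance and countable subadditivity. For $P\in\core(\mu)$ and $i\ge0$,
\[
\int f_1^+\circ T^i\,dP\le\int f_1^+\circ T^i\,d\mu=\int f_1^+\,d\mu<\infty .
\]
By Fatou's lemma the first condition holds $P$-a.s. for every such $P$, and hence $\mu$-a.s.

(ii) Apply Kingman's theorem to the ergodic probability $Q$, which has the same null sets as $\mu$.
\end{proof}

\subsection{The multiplicative ergodic theorem}

Let $L:\Omega\to\R^{d\times d}$ be measurable, and put $\Phi(n,\omega)=L(T^{n-1}\omega)\cdots L(\omega)$. We use Euclidean norms and the associated operator norms. The deterministic multiplicative ergodic theorem \cite[Proposition 3.4.2]{Arnold} applies to every $\omega$ such that
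\begin{equation}\label{eq:regular}
\begin{gathered}
\lim_{n\to\infty}\frac1n\log^+\|L(T^n\omega)\|=0,\quad\text{and}\\
\lim_{n\to\infty}\frac1n\log\|{\wedge^k}\Phi(n,\omega)\|\ \text{ exists in }[-\infty,\infty)\text{ for }1\le k\le d .
\end{gathered}
\end{equation}
It states that $\Psi(\omega)=\lim_n(\Phi(n,\omega)^*\Phi(n,\omega))^{1/2n}$ exists at such a point. Moreover, for each $v\ne0$, the sequence $\frac1n\log\|\Phi(n,\omega)v\|$ converges to the logarithm of the largest eigenvalue of $\Psi(\omega)$ whose eigenspace is not orthogonal to $v$.

\begin{theorem}\label{thm:met}
Let $\mu$ be a positively recurrent invariant continuous capacity. Outside a set of capacity zero, \eqref{eq:regular} and the conclusions above hold at every $\omega$ with $\liminf_n(\Av_n\log^+\|L\|)(\omega)<\infty$. In particular, they hold $\mu$-a.s. if $L$ is bounded, or if $\mu$ is an upper probability with $\int\log^+\|L\|\,d\mu<\infty$.
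\end{theorem}
\begin{proof}
Take the factor $X=(\R^{d\times d})^{\Z_+}$ generated by $L$, and put $g(x)=\log^+\|x_0\|$. Let $B$ be the Borel set of $x$ with $\liminf_n\Av_ng(x)<\infty$ for which the products $x_{n-1}\cdots x_0$ violate the analogue of \eqref{eq:regular}.

Let $R\in\M(S)$ and $r\in\N$. By Lemma \ref{lem:restrict}, the restriction of $R$ to $\{\liminf_n\Av_ng\le r\}$ is invariant and integrates $g$. For this measure, Birkhoff's theorem gives $g\circ S^n/n\to0$ almost everywhere. The sequence $\log\|{\wedge^k}(x_{n-1}\cdots x_0)\|$ is subadditive and its first term is at most $kg$, so Kingman's theorem gives the remaining limits. Thus $B$ is negligible, and $\mu(\pi^{-1}B)=0$ by Theorem \ref{thm:criterion}.

If $L$ is bounded, the condition on the lower limit holds everywhere. For an upper probability with $\int\log^+\|L\|\,d\mu<\infty$, it holds $\mu$-a.s. by the argument in Corollary \ref{cor:upper}(i).
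\end{proof}

\end{document}
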